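\documentclass[11pt,letterpaper]{article}
\usepackage{times}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcounter{all}
\newtheorem{theorem}[all]{Theorem}
\newtheorem{proposition}[all]{Proposition}
\newtheorem{lemma}[all]{Lemma}
\newtheorem*{conjecture*}{Conjecture}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newenvironment{reptheorem}[1]{\def\rep@title{Theorem \ref{#1}}\begin{rep@theorem}}{\end{rep@theorem}}
\makeatother

\def\calB{\mathcal{B}}
\def\calF{\mathcal{F}}
\def\calJ{\mathcal{J}}
\def\calK{\mathcal{K}}
\def\calM{\mathcal{M}}
\def\calN{\mathcal{N}}
\def\vecx{{\boldsymbol x}}
\def\vecy{{\boldsymbol y}}
\def\vecp{{\boldsymbol p}}
\def\veczero{{\boldsymbol 0}}
\def\vecone{{\boldsymbol 1}}
\def\Pack{\mathsf{Pack}}
\def\Perf{\mathsf{Perfect}}
\def\mdef#1{{\bf #1}}

\begin{document}
\title{Subgraph packing without matroids:\\ a counterexample to the Loebl--Poljak conjecture}
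\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a fixed family $\calF$ of connected graphs, the $\calF$-packing problem is to cover as many vertices of an input graph as possible by vertex-disjoint copies of members of $\calF$. Loebl and Poljak conjectured that, when the single edge $K_2$ is a member, this problem is solvable in polynomial time exactly when the coverable vertex sets of every graph form a matroid. We disprove the conjecture with a finite family. In fact every finite family can be made tractable by adding members that are as large as we like, and can then be made NP-complete by deleting one star. Our approach is to view packing as a degree-two constraint problem and to ask when a failure of exchange gives fan-out. This approach also shows that the conjecture holds for finite families in which only $K_2$ has a vertex of degree one.
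\end{abstract}

\section{Introduction}

A packing problem asks for vertex-disjoint subgraphs of a given graph, called pieces, covering as many vertices as possible. The pieces must be copies of graphs from a fixed family $\calF$. For example, when $\calF=\{K_2\}$ this is the maximum matching problem. The vertex sets that can be covered by a matching form a matroid \cite{EF65}, and the same has turned out to be true for the known tractable families containing $K_2$. Loebl and Poljak conjectured that this is always what decides tractability.

Packing is also a constraint satisfaction problem of \emph{degree two}. Take a Boolean variable for each incidence between a vertex and a possible piece. This variable occurs in one constraint for the vertex and one for the piece. Such problems become hard when some gadget can copy a variable, which is called ``fan-out''. Feder \cite{Fed01} obtained fan-out from every relation that is not a delta matroid. McQuillan \cite{McQ12} recast the delta matroid axiom as a condition on pinnings, which he called being ``terraced''. He then extracted fan-out in two steps: take a minimal counterexample to this condition, and use variable weights to discard all but two complementary configurations.

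This suggests a proof of the hardness half of the conjecture, and also shows where that proof could break. A graph violating the matroid axiom should give a non-terraced gadget, and the gadget should give fan-out. But the gadget has to be wired to the rest of the instance, and a piece may run from the gadget into a wire. We show that this is the whole difficulty when pieces cannot end inside a wire: for families without leaves the two steps go through. In general, however, the wire may repair the gadget. The main result of the paper is a class of families for which this always happens. Their packing problems are tractable, although they can violate the matroid axiom as badly as any finite family does.

\subsection{Matroids and degree caps}

Throughout, a family is a finite set of connected graphs, each with at least two vertices. We write $\Pack(\calF)$ for the problem of finding an $\calF$-packing covering the maximum number of vertices, and $\Perf(\calF)$ for the problem of deciding whether all vertices can be covered. A set of vertices is \emph{coverable} if some $\calF$-packing covers all of it, possibly with other vertices. The family is \emph{matroidal} if, in every graph, the coverable sets are the independent sets of a matroid. We use the formulation of the conjecture in \cite{JLS05}, where it is recorded as open.

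\begin{conjecture*}[Loebl and Poljak \cite{LP93}]
If $K_2\in\calF$, then $\Pack(\calF)$ is solvable in polynomial time if and only if $\calF$ is matroidal.
\end{conjecture*}

Our families allow every piece obeying a degree cap, apart from a list of exceptions that stay clear of the cap. Call a pair $(\Delta,\calB)$ \emph{admissible} if $\Delta\geq2$ is an integer and $\calB$ is a finite set of connected graphs, including $K_1$, all of maximum degree at most $\Delta-2$. Let $b\geq2$ be the least integer such that every graph in $\calB$ has at most $b$ vertices. Define
\[
\calF(\Delta,\calB)=\{H\notin\calB \mid \text{$H$ is connected, has maximum degree at most $\Delta$, and }|V(H)|\leq\Delta b+1\}.
\]
The bound on $|V(H)|$ serves only to make the family finite.

For example, let $\calF^*=\calF(5,\{K_1,K_{1,2},K_{1,3}\})$. This consists of the connected graphs with at most $21$ vertices and maximum degree at most five, other than three small stars. It contains $K_2$. Consider the ten-vertex tree with an edge $uc$, five leaves $y_1,\dots,y_5$ at $u$, and three leaves $a_1,a_2,a_3$ at $c$. A packing that covers every $y_i$ uses five edges at $u$, so it cannot use $uc$, and it covers at most one $a_i$. Hence $\{u,y_1,\dots,y_5,c,a_1\}$ is a maximal coverable set of size eight. But deleting $y_1$ from the tree leaves a member of $\calF^*$ with nine vertices. So $\calF^*$ is not matroidal.

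\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $(\Delta,\calB)$ be admissible and let $\calF=\calF(\Delta,\calB)$.
\begin{itemize}
\item $\Pack(\calF)$ is solvable in polynomial time, even with non-negative vertex weights.
\item $\calF$ is matroidal if and only if, in each graph $K\in\calB$, every maximal coverable set misses at most one vertex.
\item $\Perf(\calF\setminus\{K_{1,\Delta}\})$ is NP-complete.
\end{itemize}
In particular the Loebl--Poljak conjecture is false for $\calF^*$.
\end{theorem}

The disproof needs no complexity assumption. It refutes the implication from tractable to matroidal. We do not settle the converse implication in general.

\subsection{Other results}

One might try to rescue the conjecture by replacing matroids with a wider class of set systems, such as delta matroids. The next theorem, proved in Section \ref{sec:ext}, rules this out.

\begin{theorem}\label{thm:ext}
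Let $\calF_0$ be any family, and let $m\geq2$ be at least the number of vertices of each of its members. There is a family $\calF$, whose members with at most $m$ vertices are exactly those of $\calF_0$, such that $\Pack(\calF)$ is solvable in polynomial time and $\Perf(\calF\setminus\{K_{1,m+1}\})$ is NP-complete.
\end{theorem}

So whatever the packings of a single graph look like, they are no evidence of hardness. On the other hand, counterexamples must have pieces with leaves. A graph is \emph{hypomatchable} if deleting any one vertex leaves a graph with a perfect matching.

\begin{theorem}\label{thm:leafless}
Let $\calF$ be a family containing $K_2$ in which every other member has minimum degree at least two. Let $\calF_0$ consist of $K_2$ and the hypomatchable members of $\calF$.
\begin{itemize}
\item If every member of $\calF$ has a perfect $\calF_0$-packing, then $\calF$ is matroidal and $\Pack(\calF)$ is solvable in polynomial time.
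\item Otherwise $\calF$ is not matroidal and $\Perf(\calF)$ is NP-complete.
\end{itemize}
\end{theorem}

Thus the conjecture holds for these families, assuming $\mathrm{P}\neq\mathrm{NP}$. Finally, in Section \ref{sec:nofan} we show that every gadget for $\calF(\Delta,\calB)$ becomes terraced once the natural wires are attached.

\subsection{Related work}

Packing copies of a single connected graph with at least three vertices is NP-hard \cite{KH83}. The first tractable extensions of matching were the families consisting of $K_2$ and hypomatchable graphs \cite{CHP82,HK84,CH86}, and the sequential families of stars $\{K_{1,1},\dots,K_{1,k}\}$ \cite{LV78,HK86}. We will use the following result about the former. Relative to a family $\calF_0$, call a graph \emph{critical} if it is hypomatchable and has no perfect $\calF_0$-packing.

\begin{lemma}[\cite{CHP82,CH86}]\label{lem:chp}
Let $\calF_0$ be a family consisting of $K_2$ and hypomatchable graphs. Then $\calF_0$ is matroidal and $\Pack(\calF_0)$ is solvable in polynomial time. The least number of vertices missed by an $\calF_0$-packing of $G$ is the maximum, over $X\subseteq V(G)$, of the number of critical components of $G-X$ minus $|X|$.
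\end{lemma}

Loebl and Poljak \cite{LP88,LP93} classified the families $\{K_2,H\}$. The tractable cases are those where $H$ has a perfect matching, is hypomatchable, or is what they call a propeller, and these are also the matroidal cases. For two-member families, Theorem \ref{thm:leafless} is therefore theirs. Janata \cite{Jan05} characterised the matroidal families made of $K_2$, hypomatchable graphs and propellers, and their matroidal extensions by one graph. Janata and Szab\'o \cite{JS09} found a further tractable and matroidal class, the superstars, in which some stars are forbidden as pieces but may hang from another vertex.

Without $K_2$, tractable non-matroidal problems were already known. These include packing paths of length at least two \cite{KKK04} and, more generally, packing connected graphs of maximum degree exactly $k$ \cite{HHS06,JLS05}. In those problems one edge to a barrier vertex can repair a component that would otherwise lose several vertices. We use the same mechanism, and the alternating search in Section \ref{sec:frames} follows the usual pattern for star packings. What is new is that the mechanism can coexist with $K_2$, and with any prescribed small pieces.

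For degree-two Boolean constraint problems themselves, Kazda, Kolmogorov and Rol\'inek \cite{KKR19} give a polynomial-time algorithm when the constraints are even delta matroids. We do not need that algorithm. Our hardness proofs adapt the constructions of \cite{Fed01,McQ12}, with a counting argument standing in for the variable weights of \cite{McQ12}.

\section{Definitions}

Graphs are finite and simple, and families are considered up to isomorphism. In running times the family is fixed.

\subsection{Packings}

An \mdef{$\calF$-packing} of $G$ is a subgraph of $G$, not necessarily induced, each of whose components is isomorphic to a member of $\calF$. These components are its \mdef{pieces}. A packing \mdef{covers} its vertices and \mdef{misses} the others. It is \mdef{perfect} if it misses nothing. In the weighted version of $\Pack(\calF)$ each vertex has a non-negative rational weight, and we minimise the total weight missed. A perfect packing can be verified in polynomial time, so $\Perf(\calF)$ is in NP.

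We use one observation repeatedly. If a packing covers a vertex of degree one in $G$, then it contains the edge at that vertex.

\subsection{Relations}

A \mdef{relation} on a finite set $V$ is a subset $R\subseteq\{0,1\}^V$. Write $\vecx^U$ for $\vecx$ with the coordinates in $U$ inverted, and $\veczero,\vecone$ for the constant configurations. The following notions are taken from \cite{McQ12}.

If $\vecp$ assigns values to some of the coordinates, the \mdef{pinning} $R_\vecp$ is the relation on the other coordinates obtained by fixing these values. The relation $R$ is \mdef{terraced} if, whenever $R_\vecp$ is empty, the non-empty pinnings among the $R_{\vecp^{\{i\}}}$ are all equal. It is a \mdef{delta matroid} if, whenever $\vecx,\vecy\in R$ differ at $i$, there is a coordinate $j$ at which they differ, possibly $j=i$, with $\vecx^{\{i,j\}}\in R$. McQuillan shows that these two properties of a relation are equivalent. For an integer vector $h$, the \mdef{$h$-maximisation} of $R$ consists of those $\vecx\in R$ that maximise $h\cdot\vecx$.

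For $r\geq2$, we call a relation on $\{0,1,\dots,r\}$ a \mdef{fan} if it contains $\veczero$ and $\vecone$, and $\vecone$ is its only configuration with $x_0=1$. A fan is not terraced: the delta matroid axiom fails for $\vecx=\veczero$, $\vecy=\vecone$ and $i=0$.

\subsection{Frames}

Fix an admissible pair $(\Delta,\calB)$. A graph is \mdef{bad} if it is isomorphic to a member of $\calB$. A graph with a vertex of degree at least $\Delta-1$ is never bad. A \mdef{frame} of $G$ is a spanning subgraph of maximum degree at most $\Delta$. One frame is \mdef{better} than another if it has fewer bad components, or equally many bad components and more edges.

A \mdef{socket} is a vertex with $\Delta-1$ leaves of its own attached. In a perfect packing whose pieces have maximum degree at most $\Delta$, a socket has room for at most one further edge.

\section{Reductions}

We begin with two tools, one for each side of the classification. The first lets us forget the bound on the size of pieces.

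\begin{lemma}\label{lem:split}
Let $(\Delta,\calB)$ be admissible. Every connected graph $C$ of maximum degree at most $\Delta$ that is not bad has a perfect $\calF(\Delta,\calB)$-packing, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Use induction on $n=|V(C)|$. If $n\leq\Delta b+1$ then $C$ is itself a member. Otherwise take a spanning tree, and a vertex $v$ whose removal leaves subtrees of at most $n/2$ vertices each. The largest of these has at least $(n-1)/\Delta>b$ vertices. Delete the edge joining it to $v$. This splits the tree into two trees with more than $b$ vertices each. Neither is bad, so induction applies to both.
\end{proof}

An instance of \emph{$(r+1)$-dimensional matching} consists of disjoint sets $X_0,\dots,X_r$, all of the same size $q$, and a set of tuples $T\subseteq X_0\times\dots\times X_r$. A solution is a subset of $T$ containing each element exactly once. Deciding whether there is a solution is NP-complete for $r=2$ \cite{Kar72}, and hence for every fixed $r\geq2$ by duplicating a coordinate. We may assume that every element occurs in some tuple.

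The second tool extracts fan-out from a fan. In \cite{McQ12} an $h$-maximisation is enforced by large variable weights. Here the instance has no slack, which has the same effect.

\begin{lemma}\label{lem:fan}
Let $R$ be a fan on $\{0,\dots,r\}$ and consider an instance of $(r+1)$-dimensional matching. Choose $\vecx^t\in R$ for each $t\in T$, and for $e\in X_i$ set
\[\operatorname{load}(e)=\sum_{t\in T:\ t_i=e}x^t_i.\]
Suppose that the load is at least one on $X_0$ and at most one on $X_1\cup\dots\cup X_r$. Then $\{t\mid\vecx^t=\vecone\}$ is a solution.
\end{lemma}
\begin{proof}
Let $h=(r,-1,\dots,-1)$. Every $\vecx\in R$ has $h\cdot\vecx\leq0$, and the $h$-maximisation of $R$ is $\{\veczero,\vecone\}$, with value zero. On the other hand
\[
\sum_{t\in T}h\cdot\vecx^t=r\sum_{e\in X_0}\operatorname{load}(e)-\sum_{i=1}^r\sum_{e\in X_i}\operatorname{load}(e)\geq rq-rq=0.
\]
So equality holds throughout. Each $\vecx^t$ is $\veczero$ or $\vecone$, and each load is exactly one.
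\end{proof}

\section{Minimal frames}\label{sec:frames}

In this section $(\Delta,\calB)$ is admissible and $\calF=\calF(\Delta,\calB)$. We improve a frame until a certain search gets stuck. At that point the search has found a barrier that describes all the coverable sets.

\begin{lemma}\label{lem:barrier}
Given $G$, we can find in polynomial time a frame $H$, a set $A\subseteq V(G)$, and a set $\calK$ of bad components of $G-A$, such that:
\begin{enumerate}
\item for each $u\in A$, the component of $H$ containing $u$ consists of $u$ and $\Delta$ members of $\calK$, each joined to $u$ by one edge;
\item the remaining members of $\calK$ are exactly the bad components of $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from the frame with no edges. We describe a polynomial-time search that, given a frame $H$, either finds a better frame or finds $A$ and $\calK$. With $n=|V(G)|$, a frame can be improved at most $(n+1)(\Delta n+1)$ times, so this is enough.

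The search maintains a set of vertices $A$ and a set $\calK$ of vertex-disjoint bad subgraphs of $H-A$. Let $U$ be the union of $A$ and the vertex sets of the members of $\calK$. Call a frame $H'$ \emph{adapted} if it satisfies conditions 1 and 2, and differs from $H$ only in edges between $A$ and $U\setminus A$. We maintain the following invariant:
\begin{quote}
$H$ is adapted, and for each $K\in\calK$ we know an adapted frame $H_K$ in which $K$ is a component.
\end{quote}
Initially $A$ is empty, $\calK$ is the set of bad components of $H$, and every $H_K$ is $H$.

In any adapted frame $U$ is a union of components, there are $\Delta|A|$ edges between $A$ and $U\setminus A$, and there are $|\calK|-\Delta|A|$ bad components. So a frame better than some $H_K$ is better than $H$. Also, in an adapted frame every vertex of $U\setminus A$ has degree at most $\Delta-1$: it has at most $\Delta-2$ edges within its member of $\calK$, and at most one edge to $A$.

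Look for an edge $xy\in E(G)\setminus E(H)$ such that $x$ lies in some $K\in\calK$ and $y\notin A$. If there is none, then every edge of $G$ meeting a member of $\calK$ either belongs to that member or goes to $A$. So the members of $\calK$ are components of $G-A$, and we are done. Otherwise note that $xy\notin E(H_K)$, because neither end is in $A$. There are two cases.

\emph{The degree of $y$ in $H_K$ is less than $\Delta$.} Then $H_K+xy$ is a frame with one more edge than $H_K$. The one or two components containing $x$ and $y$, which include the bad component $K$, have been replaced by a single component. So the number of bad components has not increased, and we have a better frame.

\emph{The degree of $y$ in $H_K$ is $\Delta$.} Then $y\notin U$. The component $C$ of $H_K$ containing $y$ is therefore disjoint from $U$, and it is a component of every adapted frame. For each of the $\Delta$ edges $yw$ of $C$ consider the frame
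\[H^w=H_K+xy-yw.\]
In $H^w$ the component containing $y$ includes $K$, and it is not bad because $y$ still has degree $\Delta$. So $H^w$ has fewer bad components than $H_K$, unless $yw$ is a bridge of $C$ and the component $K^w$ of $C-yw$ containing $w$ is bad. If some $H^w$ has fewer bad components, we have a better frame.

If not, $C$ consists of $y$ and the $\Delta$ bad graphs $K^w$, each joined to $y$ by one edge. Add $y$ to $A$, add the graphs $K^w$ to $\calK$, and set $H_{K^w}=H^w$. The frames that were adapted remain so, since they all have $C$ as a component. Each $H^w$ is adapted too: $K$ has taken the place of $K^w$ at $y$, and the components of the older vertices of $A$ are as in $H_K$. Finally $K^w$ is a component of $H^w$. So the invariant holds and the search continues. Since $A$ grows each time, there are at most $n$ such steps.
\end{proof}

Fix $H$, $A$ and $\calK$ as in Lemma \ref{lem:barrier}. Call $\calJ\subseteq\calK$ \emph{independent} if each member of $\calJ$ can be assigned to a vertex of $A$ adjacent to it in $G$, with no vertex receiving more than $\Delta$ members. This defines a transversal matroid $\calM$ on $\calK$ \cite{EF65}, in which independence can be tested by bipartite matching. By condition 1 the rank of $\calM$ is $\Delta|A|$.

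\begin{lemma}\label{lem:cover}
For every $\calF$-packing $P$ of $G$, the members of $\calK$ that are joined to $A$ by an edge of $P$ form an independent set. On every other member $K$, the packing $P$ restricts to an $\calF$-packing of $K$.

Conversely, given a basis $\calJ$ of $\calM$, we can find in polynomial time an $\calF$-packing that covers exactly the vertices lying in no member of $\calK\setminus\calJ$.
\end{lemma}
\begin{proof}
The first statement holds because $P$ has at most $\Delta$ edges at each vertex of $A$. The second holds because the members of $\calK$ are components of $G-A$.

For the converse, $|\calJ|=\Delta|A|$, so an assignment of $\calJ$ gives exactly $\Delta$ members to each $u\in A$. Join each of them to $u$ by one edge. The resulting connected graph has maximum degree exactly $\Delta$, so it is not bad. The vertices outside $A$ and outside the members of $\calK$ are spanned by components of $H$ that are not bad. Apply Lemma \ref{lem:split} to each of these graphs.
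\end{proof}

\section{Main theorem}

\begin{reptheorem}{thm:main}
Let $(\Delta,\calB)$ be admissible and let $\calF=\calF(\Delta,\calB)$.
\begin{itemize}
\item $\Pack(\calF)$ is solvable in polynomial time, even with non-negative vertex weights.
\item $\calF$ is matroidal if and only if, in each graph $K\in\calB$, every maximal coverable set misses at most one vertex.
\item $\Perf(\calF\setminus\{K_{1,\Delta}\})$ is NP-complete.
\end{itemize}
In particular the Loebl--Poljak conjecture is false for $\calF^*$.
\end{reptheorem}
\begin{proof}
The three assertions are covered by the lemmas below.
\begin{center}
\begin{tabular}{|l|l|l|}
\hline
family & a maximal coverable set of some & conclusion\\
 & $K\in\calB$ misses two or more vertices & \\
\hline
$\calF$ & no & tractable and matroidal (Lemmas \ref{lem:alg}, \ref{lem:matroid})\\
$\calF$ & yes & tractable, not matroidal (Lemmas \ref{lem:alg}, \ref{lem:nonmatroid})\\
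$\calF\setminus\{K_{1,\Delta}\}$ & either & NP-complete (Lemma \ref{lem:hard})\\
\hline
\end{tabular}
\end{center}
The family $\calF^*$ contains $K_2$. It belongs to the second row, because the only $\calF^*$-packings of $K_{1,3}$ are the empty packing and single edges.
\end{proof}

In the rest of this section $\calF=\calF(\Delta,\calB)$.

\begin{lemma}\label{lem:alg}
The weighted version of $\Pack(\calF)$ is solvable in polynomial time.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:barrier}. For $K\in\calK$ let $\ell(K)\geq0$ be the least weight missed by an $\calF$-packing of $K$. This can be found by exhaustive search, as $K$ has at most $b$ vertices. Use the greedy algorithm to find a basis $\calJ$ of $\calM$ maximising $\sum_{K\in\calJ}\ell(K)$. Since $\ell$ is non-negative, $\calJ$ also has maximum weight among all independent sets.

By the first part of Lemma \ref{lem:cover}, every packing misses weight at least $\sum_{K\in\calK\setminus\calJ}\ell(K)$. To attain this bound, take the packing given by the second part, and add an optimal packing of each $K\in\calK\setminus\calJ$.
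\end{proof}

\begin{lemma}\label{lem:matroid}
If every maximal coverable set of every $K\in\calB$ misses at most one vertex, then $\calF$ is matroidal.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:barrier} to an arbitrary graph $G$. For $S\subseteq V(G)$ let $\calN(S)$ be the set of $K\in\calK$ such that $S\cap V(K)$ is not coverable within $K$. Then $S$ is coverable in $G$ if and only if $\calN(S)$ is independent. Necessity is the first part of Lemma \ref{lem:cover}. For sufficiency, extend $\calN(S)$ to a basis, apply the second part, and cover $S\cap V(K)$ within each remaining $K$.

A member of $\calK$ with a perfect packing is never in $\calN(S)$. For any other member $K$, the maximal coverable sets are the sets $V(K)\setminus\{v\}$ with $v$ in some non-empty set $Z_K$. So $K\in\calN(S)$ if and only if $Z_K\subseteq S$.

Let $X\subseteq V(G)$ and let $S$ be maximal among the coverable subsets of $X$. For each $v\in X\setminus S$ the set $\calN(S\cup\{v\})$ is dependent. So $v$ is the only vertex outside $S$ in some $Z_K$, where $K\in\calN(X)\setminus\calN(S)$ and $\calN(S)\cup\{K\}$ is dependent. Every $K\in\calN(X)\setminus\calN(S)$ arises from some $v$ in this way. Hence $\calN(S)$ is a maximal independent subset of $\calN(X)$, and
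\[|X\setminus S|=|\calN(X)|-\operatorname{rank}_\calM\calN(X).\]
The size of $S$ therefore depends only on $X$, which is the matroid axiom.
\end{proof}

\begin{lemma}\label{lem:nonmatroid}
If some $K\in\calB$ has a maximal coverable set $S$ missing at least two vertices, then $\calF$ is not matroidal.
\end{lemma}
\begin{proof}
Form $G$ from $K$ by adding a vertex $u$ adjacent to one vertex of $K$, and $\Delta$ leaves $y_1,\dots,y_\Delta$ at $u$. The set $S\cup\{u,y_1,\dots,y_\Delta\}$ is coverable, since $K_{1,\Delta}\in\calF$. It is maximal, because a packing covering all the $y_i$ cannot use the edge from $u$ to $K$. Its size is at most $|V(K)|+\Delta-1$.

The graph $G-y_1$ is connected and has maximum degree exactly $\Delta$. By Lemma \ref{lem:split} its $|V(K)|+\Delta$ vertices form a coverable set. So the maximal coverable sets of $G$ do not all have the same size.
\end{proof}

Deleting the star $K_{1,\Delta}$ changes how sockets behave. One socket can no longer cover a neighbouring vertex by itself, but two sockets together can. This gives a fan.

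\begin{lemma}\label{lem:hard}
$\Perf(\calF\setminus\{K_{1,\Delta}\})$ is NP-complete.
\end{lemma}
\begin{proof}
Given an instance of $3$-dimensional matching, build a graph $G$ as follows.
\begin{itemize}
\item For each $t\in T$ take a vertex $a_t$.
\item For each $e\in X_1\cup X_2$ take a socket $s_e$, adjacent to $a_t$ for all tuples $t$ containing $e$.
\item For each $e\in X_0$ that lies in $k$ tuples, take $k-1$ \emph{slots}. A slot is a path $p\,a\,s$, where $s$ is a socket and $p$ has $\Delta-2$ leaves of its own. Make $p$ adjacent to $a_t$ for all tuples $t$ containing $e$.
\end{itemize}

Suppose the instance has a solution. For each tuple $t$ in it, form a piece from $a_t$, the sockets $s_{t_1}$ and $s_{t_2}$, and their leaves. For each $e\in X_0$, give the other $k-1$ tuples containing $e$ one slot each, and form a piece from $a_t$ and the whole of its slot. Every piece is a tree with $2\Delta+1\leq\Delta b+1$ vertices and maximum degree exactly $\Delta$. So it belongs to $\calF\setminus\{K_{1,\Delta}\}$, and the packing is perfect.

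Conversely let $P$ be a perfect packing. It contains the edges to all the leaves we attached. In each slot $P$ contains the edge $pa$, for otherwise $a$ is covered through $s$ alone and its piece is $K_{1,\Delta}$. So $P$ joins $p$ to at most one vertex $a_t$. It also joins each $s_e$ to at most one vertex $a_t$.

Define $x^t_0=1$ if $P$ joins $a_t$ to no slot, and $x^t_0=0$ otherwise. For $i=1,2$ define $x^t_i=1$ if $P$ joins $a_t$ to $s_{t_i}$, and $x^t_i=0$ otherwise. If $x^t_0=1$ then $a_t$ is joined to at least one socket. It must be joined to both, since otherwise its piece is $K_{1,\Delta}$. So $\vecx^t$ lies in the fan
\[\{\vecx\in\{0,1\}^{\{0,1,2\}}\mid x_0\leq x_1\text{ and }x_0\leq x_2\}.\]
Each $e\in X_0$ has fewer slots than tuples, so its load is at least one. Each $e\in X_1\cup X_2$ has load at most one. Lemma \ref{lem:fan} gives a solution.
\end{proof}

\section{An extension to arbitrary small pieces}\label{sec:ext}

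Theorem \ref{thm:main} places no condition on $\calB$ beyond the degree bound, and we are free to choose $\Delta$ after $\calB$.

\begin{reptheorem}{thm:ext}
Let $\calF_0$ be any family, and let $m\geq2$ be at least the number of vertices of each of its members. There is a family $\calF$, whose members with at most $m$ vertices are exactly those of $\calF_0$, such that $\Pack(\calF)$ is solvable in polynomial time and $\Perf(\calF\setminus\{K_{1,m+1}\})$ is NP-complete.
\end{reptheorem}
\begin{proof}
Let $\calB$ be the set of connected graphs with at most $m$ vertices that are not in $\calF_0$, and let $\Delta=m+1$. Then $K_1\in\calB$, and every graph in $\calB$ has maximum degree at most $m-1=\Delta-2$. So $(\Delta,\calB)$ is admissible. A connected graph with at most $m$ vertices obeys both the degree bound and the size bound in the definition of $\calF=\calF(\Delta,\calB)$. It therefore belongs to $\calF$ if and only if it belongs to $\calF_0$. Now apply Theorem \ref{thm:main}.
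\end{proof}

To see what this means for possible repairs of the conjecture, let $\Pi$ be any property of set systems. Suppose that for every tractable family containing $K_2$, the coverable sets of every graph have property $\Pi$. Take an arbitrary family $\calF_0$ containing $K_2$ and an arbitrary graph $G$, and apply Theorem \ref{thm:ext} with $m\geq|V(G)|$. The $\calF$-packings of $G$ are exactly its $\calF_0$-packings. So $\Pi$ holds for $\calF_0$ as well, and it separates no hard family from the tractable ones. The same argument applies to the system of vertex sets that are covered exactly by a packing.

\section{Families without leaves}

In this section long paths serve as wires, because no piece other than $K_2$ can end inside one. So it is enough to find a fan in a single graph, and we find it in a minimal offending member.

\begin{lemma}\label{lem:minimal}
Let $\calF$ and $\calF_0$ be as in Theorem \ref{thm:leafless}, and suppose some member of $\calF$ has no perfect $\calF_0$-packing. Then there are $H\in\calF$, an integer $r\geq2$, and distinct vertices $v_0,\dots,v_r$ of $H$ such that:
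\begin{itemize}
\item every $\calF$-packing of $H-v_0$ misses at least $r$ vertices;
\item the relation $R=\{\vecx\mid H-\{v_i: x_i=1\}\text{ has a perfect $\calF$-packing}\}$ is a fan.
\end{itemize}
\end{lemma}
\begin{proof}
Among the members with no perfect $\calF_0$-packing, choose $H$ with the fewest vertices. Then $H$ is not hypomatchable, since otherwise it would be in $\calF_0$. By Lemma \ref{lem:chp} there is a set $X$ such that $H-X$ has more than $|X|$ critical components. Since $H$ is connected and not hypomatchable, $X$ is non-empty. Pick $v_0\in X$.

Let $r$ be the least number of vertices missed by an $\calF_0$-packing of $H-v_0$. Applying Lemma \ref{lem:chp} to $H-v_0$ with the set $X\setminus\{v_0\}$ gives $r\geq2$. Let $v_1,\dots,v_r$ be the vertices missed by an optimal $\calF_0$-packing of $H-v_0$.

Each piece of an $\calF$-packing of $H-v_0$ has fewer vertices than $H$, so it has a perfect $\calF_0$-packing. Hence $\calF$-packings of $H-v_0$ also miss at least $r$ vertices. This shows that $\vecone$ is the only possible configuration of $R$ with $x_0=1$. We have $\vecone\in R$ by the choice of $v_1,\dots,v_r$, and $\veczero\in R$ because $H\in\calF$.
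\end{proof}

\begin{reptheorem}{thm:leafless}
Let $\calF$ be a family containing $K_2$ in which every other member has minimum degree at least two. Let $\calF_0$ consist of $K_2$ and the hypomatchable members of $\calF$.
\begin{itemize}
\item If every member of $\calF$ has a perfect $\calF_0$-packing, then $\calF$ is matroidal and $\Pack(\calF)$ is solvable in polynomial time.
\item Otherwise $\calF$ is not matroidal and $\Perf(\calF)$ is NP-complete.
\end{itemize}
\end{reptheorem}
\begin{proof}
In the first case $\calF$-packings and $\calF_0$-packings cover the same vertex sets, and Lemma \ref{lem:chp} applies. In the second case take $H$, $v_0,\dots,v_r$ and $R$ from Lemma \ref{lem:minimal}.

Attach a leaf $v'$ to $v_0$. In the resulting graph both $V(H)$ and $\{v'\}$ are coverable. A packing covering $v'$ has the edge $v_0v'$ as a piece, because no other member has a leaf. Such a packing covers at most $2+(|V(H)|-1-r)<|V(H)|$ vertices. So a maximal coverable set containing $v'$ is smaller than $V(H)$, and $\calF$ is not matroidal.

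For hardness, take an instance of $(r+1)$-dimensional matching. Let $L\geq2$ be an even integer that is at least the number of vertices of every member of $\calF$. Build $G$ from a vertex for each element, and a copy $H_t$ of $H$ for each tuple $t$. For each $t$ and each $i\in\{0,\dots,r\}$, join the element $t_i$ to the copy of $v_i$ in $H_t$ by a \emph{wire}: a path with $L$ new internal vertices.

A piece of minimum degree at least two that contains one edge of a wire contains the whole wire, which has too many vertices. So every piece containing an edge of a wire is a copy of $K_2$. In a perfect packing each wire is therefore in one of two states, as $L$ is even. Either it is \emph{used}, and its edges cover both its ends, or its edges cover only its internal vertices. All other pieces lie within the graphs $H_t$.

Given a perfect packing, set $x^t_i=1$ if the wire at $v_i$ in $H_t$ is used, and $x^t_i=0$ otherwise. Then $\vecx^t\in R$. Every element is covered by exactly one wire, so every load is one, and Lemma \ref{lem:fan} gives a solution. Conversely, given a solution, use exactly the wires of its tuples. This extends to a perfect packing because $\veczero,\vecone\in R$.
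\end{proof}

\section{Sockets never give fan-out}\label{sec:nofan}

We finish by showing why the last two hardness proofs have no counterpart for $\calF=\calF(\Delta,\calB)$. Paths are useless as wires here, since all long paths have perfect packings. The natural replacement is the socket, which offers exactly one edge to a gadget.

Let $G$ be any graph and let $W\subseteq V(G)$ be a set of \emph{ports}. For $\vecx\in\{0,1\}^W$, obtain $G_\vecx$ from $G$ by joining a new socket to each port $v$ with $x_v=1$.

\begin{proposition}
The relation $R=\{\vecx\mid G_\vecx\text{ has a perfect $\calF$-packing}\}$ is terraced.
\end{proposition}
\begin{proof}
Apply Lemma \ref{lem:barrier} to $G$, and let $\calK'$ consist of the members of $\calK$ with no perfect packing. Say that $\vecx$ \emph{hits} $K$ if $K$ contains a port $v$ with $x_v=1$. We claim that $\vecx\in R$ if and only if the members of $\calK'$ not hit by $\vecx$ are independent in $\calM$.

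A perfect packing of $G_\vecx$ must join each of those members to $A$, so the condition is necessary. If it holds, extend them to a basis $\calJ$ and apply Lemma \ref{lem:cover}. Each member of $\calK\setminus\calJ$ either has a perfect packing or is hit. In the latter case, join it to one of its sockets and apply Lemma \ref{lem:split}. Every remaining socket forms the piece $K_{1,\Delta-1}$, which is not bad. This proves the claim.

Equivalently, $\vecx\in R$ if and only if the members of $\calK'$ hit by $\vecx$ span the dual of the restriction of $\calM$ to $\calK'$. Let each port represent the member of $\calK'$ containing it, or a loop if there is none. Then $R$ is either empty or the set of indicator vectors of the spanning sets of a matroid on $W$.

Let $X$ and $Y$ be spanning sets. Adding an element to $X$ keeps it spanning. If $i\in X\setminus Y$ and $X\setminus\{i\}$ is not spanning, then adding a suitable $j\in Y\setminus X$ makes it spanning again. So $R$ is a delta matroid, and hence terraced.
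\end{proof}

\end{document}
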